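\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic maximization of nonnegative submodular functions \\ with polylogarithmically many queries}
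\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many values of a submodular function $f:2^{[n]} \to \R_{\geq 0}$ a deterministic algorithm must see in order to find a set $S$ with
$$ f(S) \geq c \cdot \max_{A \subseteq [n]} f(A). $$
For every constant $c>0$, the known methods use $n^{\Omega(1)}$ queries.

We prove that $O(\log^3 n)$ queries suffice for every $c<1/4$, and for every $c<1/2$ if $f$ is symmetric. Both thresholds are optimal: beyond them, linearly many and exponentially many queries are needed, respectively. We also prove that for every $c<1/4$ and $r \leq \log n/\log\log n$, it suffices to ask $n^{O(1/r)}$ queries in $r$ rounds. The case $r=1$ is the recent theorem of Adamczyk, Ueltzen and Vondr\'ak on universal set families.

Both results follow from an amplification theorem. Any universal family of $m$ sets with approximation factor $\gamma$, however small, yields a deterministic $(1/4-\epsilon)$-approximation with $m \cdot \poly(1/\gamma,1/\epsilon)$ queries.
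\end{abstract}

\section{Introduction}

A random cut of a graph contains half of the edges in expectation, and one does not need to look at the graph to produce it. A deterministic algorithm does need to look, but not for long: the values of $O(\log n)$ cuts are enough to find a cut of nearly half the maximum weight \cite{PRW}. In this paper we ask whether randomness can be removed as cheaply for the natural generalization of Max Cut, the maximization of a nonnegative submodular function over all subsets of an $n$-element set $V$.

\begin{definition}
A function $f:2^V \to \R$ is submodular if $f(A)+f(B) \geq f(A \cup B)+f(A \cap B)$ for all $A,B \subseteq V$. It is symmetric if $f(A)=f(V \setminus A)$ for all $A \subseteq V$. We write $\OPT(f)=\max_{A \subseteq V} f(A)$.
\end{definition}

The function is accessed through value queries, each of which returns $f(S)$ for one set $S$. An algorithm is a $c$-approximation if it returns a set of value at least $c \cdot \OPT(f)$. As in \cite{BS}, it uses $r$ rounds if its queries come in $r$ batches, each determined by the answers to the earlier ones. Logarithms are to base $2$.

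Feige, Mirrokni and Vondr\'ak \cite{FMV} proved that a uniformly random set is a $1/4$-approximation in expectation, and a $1/2$-approximation if $f$ is symmetric. They also proved that any constant above $1/2$ requires exponentially many queries, even for symmetric functions. The deterministic algorithms that match the random set examine the elements one at a time. With $O(n)$ queries they achieve $1/3$ in general \cite{BFNS} and $1/2$ for symmetric functions \cite{Feldman}, and with $O(n^2)$ queries they achieve $1/2$ in general \cite{BF}.

Chekuri, Ueltzen and Vondr\'ak \cite{CUV} studied \emph{universal families}, which are fixed lists of sets containing a good solution for every $f$. They showed that $2\lceil \log n \rceil$ sets guarantee a factor $\Omega(1/\log n)$, and that $n^{o(1)}$ sets guarantee $\Omega(\log\log n/\log n)$. They also showed that bounded independence, which derandomizes the random cut, does not guarantee a constant factor for submodular functions. Adamczyk, Ueltzen and Vondr\'ak \cite{AUV} then reached the factor $1/4-\epsilon$ with a universal family of size $n^{O(\epsilon^{-2}\log(1/\epsilon))}$.

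For small constants one can get below $n$ queries. The partition bound of \cite{CUV}, combined with a linear-query algorithm, gives a factor $\Omega(1/d)$ with $O(d n^{1/d})$ queries. Still, every deterministic constant-factor algorithm that we know of asks $n^{\Omega(1)}$ queries, while the randomized one asks none. This leads to our question.

\medskip
{\em Can a deterministic algorithm match the approximation factor of a random set, for every nonnegative submodular function, with polylogarithmically many queries?}

\subsection{Our results}

\paragraph{Query complexity.}
The answer is yes, up to an arbitrarily small loss.

\begin{theorem}\label{thm:main}
For every $n \geq 2$ and $\epsilon \in (0,\frac14)$, there is a deterministic algorithm which, given a submodular function $f:2^{[n]} \to \R_{\geq 0}$, asks $O(\epsilon^{-4}\log^3 n)$ queries in $O(\epsilon^{-3}\log n)$ rounds and returns a set $S$ with
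$$ f(S) \geq \left(\frac14-\epsilon\right)\OPT(f). $$
For symmetric $f$, the factor $\frac12-\epsilon$ is achieved within the same bounds.
\end{theorem}

The algorithm is explicit and performs $\poly(n/\epsilon)$ arithmetic operations. Since it is deterministic, its queries also certify the quality of its answer: the guarantee holds for every function in the class that agrees with the values seen.

For symmetric functions, the hardness result of \cite{FMV} shows that randomized algorithms with $2^{o(n)}$ queries cannot achieve any constant above $1/2$. For general functions, the threshold $1/4$ is optimal among algorithms with $o(n)$ queries. The following bounds are simple variants of known ones \cite{PRW,LFKK}, and we prove them for completeness.

\begin{proposition}\label{prop:lower}
A deterministic $c$-approximation for nonnegative submodular functions needs at least $\log n-1$ queries if $c>0$, and at least $\epsilon n-2$ queries if $c=\frac14+\epsilon$ with $0<\epsilon \leq \frac14$.
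\end{proposition}

Hence the deterministic query complexity of a $c$-approximation, for constant $c$, is as follows. The first column is new.
\begin{center}
\begin{tabular}{l|ccc}
nonnegative submodular & $0<c<1/4$ & $1/4<c \leq 1/2$ & $c>1/2$ \\
symmetric nonnegative submodular & $0<c<1/2$ & & $c>1/2$ \\ \hline
number of queries & $(\log n)^{\Theta(1)}$ & $n^{\Theta(1)}$ & $2^{\Theta(n)}$
\end{tabular}
\end{center}

\paragraph{Amplification of universal families.}
Our main tool converts a weak universal family into an algorithm with the optimal factor. Following \cite{CUV}, a \emph{submodular connectivity function} is a nonnegative symmetric submodular function with $f(\emptyset)=0$. We call it a connectivity function for short.

\begin{definition}
For $\gamma \in (0,1]$, a nonempty family $\cH \subseteq 2^V$ is $\gamma$-universal if $\max_{H \in \cH} f(H) \geq \gamma \OPT(f)$ for every connectivity function $f$ on $V$.
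\end{definition}

\begin{theorem}\label{thm:amplify}
Let $\cH \subseteq 2^V$ be $\gamma$-universal and let $\epsilon \in (0,\frac14)$. There is a deterministic $(\frac14-\epsilon)$-approximation for nonnegative submodular functions on $V$ that uses
$$ O\big(|\cH|\,\gamma^{-4}\epsilon^{-4}\big) \text{ queries} \qquad\text{and}\qquad O\big(\gamma^{-2}\epsilon^{-3}\big) \text{ rounds}. $$
For symmetric functions, the factor $\frac12-\epsilon$ is achieved within the same bounds.
\end{theorem}

The size of $V$ does not appear in these bounds. The coordinate family of \cite{CUV} has $|\cH|=1/\gamma=\lceil \log n \rceil$, so it already gives $O(\epsilon^{-4}\log^5 n)$ queries. The exponent $3$ comes from replacing the coordinates by those of an error-correcting code.

The proof also shows that the smallest sizes of universal families for different constant factors are polynomially related.

\begin{corollary}\label{cor:families}
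Fix $\gamma \in (0,1]$ and $\epsilon \in (0,\frac14)$. If $V$ has a $\gamma$-universal family of size $m \geq 2$, then it has a family $\cF$ of size $m^{O_{\gamma,\epsilon}(1)}$ such that $\max_{S \in \cF} f(S) \geq (\frac14-\epsilon)\OPT(f)$ for every nonnegative submodular $f$.
\end{corollary}

\paragraph{Rounds versus queries.}
Finally, we interpolate between the one-round result of \cite{AUV} and the polylogarithmic regime.

\begin{theorem}\label{thm:tradeoff}
Fix $\epsilon \in (0,\frac14)$. For every $n \geq 4$ and every integer $1 \leq r \leq \log n/\log\log n$, there is a deterministic $(\frac14-\epsilon)$-approximation for nonnegative submodular functions on $[n]$ that uses at most $r$ rounds and $n^{O_\epsilon(1/r)}$ queries.
\end{theorem}

In particular, for every $\delta>0$, a constant number of rounds and $O(n^\delta)$ queries suffice.

\subsection{Other related work}

Plevrakis, Ragavan and Weinberg \cite{PRW} proved that for weighted Max Cut, the deterministic query complexity is $\Theta(\log n)$ for $c<1/2$ and $\Omega(n)$ for $c>1/2$. They contrasted the logarithmic bound with the polynomial bounds known for general symmetric submodular functions. Theorem~\ref{thm:main} removes this exponential gap. Li, Feldman, Kazemi and Karbasi \cite{LFKK} proved that for general nonnegative submodular functions, any constant above $1/4$ requires $\Omega(n/\log n)$ queries, even with randomization. Chen, Feldman and Karbasi \cite{CFK} gave a randomized $(\frac12-\epsilon)$-approximation with $O_\epsilon(1)$ rounds and $O_\epsilon(n)$ queries.

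Our proofs use several existing ideas. The splitting gain of Section~\ref{sec:reduction} is the symmetrization of \cite{CUV}, applied to a contraction of $f$. Section~\ref{sec:greedy} runs the double greedy algorithm of \cite{BFNS,Feldman} on blocks and adapts its analysis to a competitor that cuts through the blocks. Section~\ref{sec:optimal} builds on the analysis of local search in \cite{FMV}. Gaussian comparison for low-dimensional vectors was introduced to this problem in \cite{AUV}, and we use it in Section~\ref{sec:complexity}. The step in Section~\ref{sec:circle}, which splits blocks and merges neighboring pieces, resembles boosting by branching programs in learning theory \cite{MM,LS}. Our setting has no labeled examples and no distribution on the elements to guide this step, and we use a potential computed from values of $f$ instead.

\section{Amplification of universal families}

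The algorithm maintains a partition of $V$ into a few blocks. We show that either a union of blocks is a good solution, or much can be gained by splitting the blocks. The gain from splitting along a set $H$ is itself a connectivity function of $H$, so the universal family captures a $\gamma$-fraction of it.

The difficulty is that each split doubles the number of blocks. For $\gamma=1/\log n$, doing this $1/\gamma$ times already produces $n$ blocks. We therefore arrange the blocks on a circle and merge neighboring pieces after every split. With $N$ blocks, the merging loses only $O(\OPT(f)/N)$ in a suitable potential, which the gain outweighs once $N$ is a large multiple of $1/\gamma$. This gives a constant factor, and from there we can afford to let the number of blocks double.

\subsection{Reduction to submodular connectivity functions}
\label{sec:reduction}

We write $S^c=V \setminus S$, $f(B \mid X)=f(X \cup B)-f(X)$, and $z(S)=\sum_{x \in S} z_x$ for $z \in \R^V$.

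We recall the reduction from \cite{CUV}. Let $g$ be nonnegative submodular and $b=g(\emptyset)+g(V) \geq 0$. Then $f(S)=g(S)+g(S^c)-b$ is a connectivity function. If $f(S) \geq \alpha\OPT(f)$ with $0 \leq \alpha \leq 1$, then
$$ g(S)+g(S^c) \geq \alpha(\OPT(f)+b) \geq \alpha \OPT(g), $$
so the better of $S$ and $S^c$ is an $\alpha/2$-approximation for $g$. If $g$ is symmetric, then $\OPT(f)+b=2\OPT(g)$, and $S$ is an $\alpha$-approximation. Thus it suffices to achieve the factor $\frac12-\epsilon$ for connectivity functions.

For the rest of this section, $f$ is a connectivity function and $M=\OPT(f)$. We may assume $M>0$. The algorithms do not need to know $M$.

\begin{definition}
For disjoint $X,D \subseteq V$ and any $H \subseteq V$, the splitting gain is
$$ \kappa_{X,D}(H)=f(X \cup (D \cap H))+f(X \cup (D \setminus H))-f(X)-f(X \cup D). $$
\end{definition}

As a function of $H$, this is submodular, since its first two terms are. It is symmetric, it vanishes at $\emptyset$, and it is nonnegative by submodularity of $f$. Hence \emph{every nonnegative combination of splitting gains is a connectivity function on $V$}. Also, $\kappa_{X,D}(H)$ depends only on $D \cap H$, and it vanishes if $D \cap H \in \{\emptyset,D\}$.

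We will use one standard fact \cite{Lovasz}. For every $A \subseteq V$ there is $z \in \R^V$ such that
\begin{equation}\label{eq:base}
z(A)=f(A), \qquad z(V)=0, \qquad z(S) \leq f(S) \ \text{ for all } S \subseteq V.
\end{equation}
To obtain it, order $V$ with the elements of $A$ first, and let $z_x$ be the marginal value of $x$ given its predecessors.

\subsection{A greedy algorithm on blocks}
\label{sec:greedy}

Let $D_1,\dots,D_N$ be an ordered partition of $V$, with empty blocks allowed, and let $T_i=D_1 \cup \dots \cup D_i$. The \emph{greedy algorithm} starts with $X_0=Y_0=\emptyset$. In step $i$ it computes
$$ a_i=f(D_i \mid X_{i-1}), \qquad b_i=f(D_i \mid Y_{i-1}). $$
It adds $D_i$ to $X$ if $a_i \geq b_i$, and to $Y$ otherwise. It returns $X_N$, after $O(N)$ queries in $N$ rounds.

\begin{lemma}\label{lem:greedy}
Let $S$ be the output of the greedy algorithm. For every $A \subseteq V$,
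$$ f(A) \leq 3f(S)+\frac12 \sum_{i=1}^N \kappa_{T_{i-1},D_i}(A). $$
\end{lemma}

\begin{proof}
Let $d_i=f(D_i \mid T_{i-1})$ and $\mu_i=\min\{a_i,b_i\}$. By telescoping, and since $Y_N=S^c$,
\begin{equation}\label{eq:telescope}
\sum_i d_i=0, \qquad \sum_i \mu_i \leq \sum_i \max\{a_i,b_i\}=f(X_N)+f(Y_N)=2f(S).
\end{equation}
For $W \subseteq T_{i-1}$ and $C \subseteq D_i$, submodularity gives
\begin{equation}\label{eq:transfer}
\begin{split}
f(C \mid W) &= f(D_i \mid W)-f(D_i \setminus C \mid W \cup C) \\
&\leq f(D_i \mid W)-f(D_i \setminus C \mid T_{i-1} \cup C) \\
&= f(D_i \mid W)-d_i+f(C \mid T_{i-1}).
\end{split}
\end{equation}

Define $A_i=X_i \cup (A \setminus T_i)$, so that $A_0=A$ and $A_N=S$. Suppose that $D_i$ is added to $Y$. Then $\mu_i=a_i$, and $A_{i-1}$ is the disjoint union of $A_i \supseteq X_{i-1}$ and $D_i \cap A$. By submodularity and \eqref{eq:transfer},
$$ f(A_{i-1})-f(A_i) \leq f(D_i \cap A \mid X_{i-1}) \leq \mu_i-d_i+f(D_i \cap A \mid T_{i-1}). $$
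Suppose instead that $D_i$ is added to $X$. Then $\mu_i=b_i$, and $A_{i-1}^c$ is the disjoint union of $A_i^c \supseteq Y_{i-1}$ and $D_i \setminus A$. Since $f$ is symmetric, we get in the same way
$$ f(A_{i-1})-f(A_i) \leq f(D_i \setminus A \mid Y_{i-1}) \leq \mu_i-d_i+f(D_i \setminus A \mid T_{i-1}). $$
The same bounds hold for $B_i=X_i \cup (A^c \setminus T_i)$, with $D_i \cap A$ and $D_i \setminus A$ exchanged. Note that
$$ f(D_i \cap A \mid T_{i-1})+f(D_i \setminus A \mid T_{i-1})=d_i+\kappa_{T_{i-1},D_i}(A). $$
Therefore, in both cases,
$$ f(A_{i-1})-f(A_i)+f(B_{i-1})-f(B_i) \leq 2\mu_i-d_i+\kappa_{T_{i-1},D_i}(A). $$
Summing over $i$ and using \eqref{eq:telescope} gives $2f(A)-2f(S) \leq 4f(S)+\sum_i \kappa_{T_{i-1},D_i}(A)$.
\end{proof}

\subsection{A constant-factor algorithm}
\label{sec:circle}

Let $N$ be a positive multiple of $16$. A \emph{cyclic partition} $\cD=(D_a)_{a \in \Z_N}$ is a partition of $V$ into $N$ possibly empty blocks, indexed modulo $N$. Its \emph{arcs} are the sets
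$$ D[a,k]=D_a \cup D_{a+1} \cup \dots \cup D_{a+k-1}, \qquad a \in \Z_N,\ 0 \leq k \leq N. $$
Thus $D[a,0]=\emptyset$ and $D[a,N]=V$. We consider the average value of an arc of length $k$ and, for $k<N$, the average gain from splitting the block that follows it:
$$ \phi_k(\cD)=\frac1N \sum_{a \in \Z_N} f(D[a,k]), \qquad K_k(H)=\frac1N \sum_{a \in \Z_N} \kappa_{D[a,k],D_{a+k}}(H). $$

\begin{definition}
Let $\omega_k=\frac kN(1-\frac kN)$ and $I=\{k \in \Z: \frac{N}{16} \leq k<\frac{15N}{16}\}$. The potential and the residual function of $\cD$ are
$$ \Psi(\cD)=\sum_{k=1}^{N-1} \omega_k\,\phi_k(\cD), \qquad g_\cD(H)=\sum_{k \in I} K_k(H). $$
We denote by $\val(\cD)$ the best value returned by the greedy algorithm over the $N$ orders $D_a,D_{a+1},\dots,D_{a+N-1}$.
\end{definition}

Observe that $0 \leq \Psi(\cD) \leq NM/4$ and that $g_\cD$ is a connectivity function. We first show that if the greedy algorithm does badly, then the residual function has a large maximum.

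\begin{lemma}\label{lem:residual}
If $\val(\cD)<M/4$, then $\OPT(g_\cD) \geq M/4$.
\end{lemma}

\begin{proof}
Let $f(A)=M$. For $a \in \Z_N$, let $A^{(a)}=A \cap \bigcup_{k \in I} D_{a+k}$. Each element of $A$ lies in exactly $|I|=7N/8$ of these sets. With $z$ as in \eqref{eq:base},
$$ \frac1N \sum_a f(A^{(a)}) \geq \frac1N \sum_a z(A^{(a)})=\frac78 z(A)=\frac78 M. $$
Apply Lemma~\ref{lem:greedy} to $A^{(a)}$ and the order starting at $D_a$. For $k \notin I$, the set $A^{(a)}$ misses $D_{a+k}$, so the corresponding splitting gain is zero. For $k \in I$, it agrees with $A$ on $D_{a+k}$. Hence
$$ f(A^{(a)}) \leq 3\val(\cD)+\frac12 \sum_{k \in I} \kappa_{D[a,k],D_{a+k}}(A). $$
Averaging over $a$ gives $\frac78 M \leq \frac34 M+\frac12 g_\cD(A)$, that is, $g_\cD(A) \geq M/4$.
\end{proof}

Next we describe the update. Given $H \subseteq V$ and $\sigma \in \{0,1\}^{\Z_N}$, split every block into a left piece and a right piece,
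$$ (L_a,R_a)=\begin{cases} (D_a \cap H,\ D_a \setminus H) & \text{if } \sigma_a=0, \\ (D_a \setminus H,\ D_a \cap H) & \text{if } \sigma_a=1. \end{cases} $$
Let $\cD^{H,\sigma}$ be the cyclic partition with the $N$ blocks $D'_a=R_a \cup L_{a+1}$.

We draw $\sigma$ from a fixed set $\Sigma$ of at most $2N$ vectors, on which the coordinates $\sigma_a$ are uniform and pairwise independent. For example, choose $s$ with $N<2^s \leq 2N$ and distinct nonzero vectors $v_a \in \F_2^s$, and let $\Sigma=\{(\langle \xi,v_a \rangle)_{a}: \xi \in \F_2^s\}$.

\begin{lemma}\label{lem:step}
For every cyclic partition $\cD$ and every $H \subseteq V$, there is $\sigma \in \Sigma$ such that
$$ \Psi(\cD^{H,\sigma}) \geq \Psi(\cD)+\frac{g_\cD(H)}{72}-\frac{M}{2N}. $$
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform in $\Sigma$, and write $\cD'=\cD^{H,\sigma}$ and $\phi_k=\phi_k(\cD)$. For $1 \leq k \leq N-1$, the pieces inside an arc of $\cD'$ reassemble into old blocks:
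\begin{equation}\label{eq:arc}
D'[a,k]=R_a \cup D[a+1,k-1] \cup L_{a+k}.
\end{equation}
This set depends on $\sigma$ only through the two independent bits $\sigma_a$ and $\sigma_{a+k}$.

If $X$ is disjoint from $D$ and $P$ is one of $D \cap H$, $D \setminus H$, chosen uniformly, then by definition
\begin{equation}\label{eq:half}
\E[f(X \cup P)]=\tfrac12\big(f(X)+f(X \cup D)+\kappa_{X,D}(H)\big).
\end{equation}
We apply \eqref{eq:half} to $R_a$, with $L_{a+k}$ fixed, and drop the nonnegative splitting gain:
$$ \E[f(D'[a,k])] \geq \tfrac12\,\E\big[f(D[a+1,k-1] \cup L_{a+k})\big]+\tfrac12\,\E\big[f(D[a,k] \cup L_{a+k})\big]. $$
We then apply \eqref{eq:half} to $L_{a+k}$ in both terms, and keep the splitting gain only in the second:
\begin{align*}
\E[f(D'[a,k])] \geq \tfrac14\Big( & f(D[a+1,k-1])+f(D[a+1,k]) \\
& +f(D[a,k])+f(D[a,k+1])+\kappa_{D[a,k],D_{a+k}}(H)\Big).
\end{align*}
Averaging over $a$ gives a discrete heat inequality with a source term:
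\begin{equation}\label{eq:heat}
\E[\phi_k(\cD')] \geq \phi_k+\tfrac14(\phi_{k-1}-2\phi_k+\phi_{k+1})+\tfrac14 K_k(H).
\end{equation}
Since $\phi_0=\phi_N=\omega_0=\omega_N=0$, summation by parts yields
$$ \sum_{k=1}^{N-1} \omega_k(\phi_{k-1}-2\phi_k+\phi_{k+1})=\sum_{k=1}^{N-1} \phi_k(\omega_{k-1}-2\omega_k+\omega_{k+1})=-\frac{2}{N^2}\sum_{k=1}^{N-1}\phi_k \geq -\frac{2M}{N}. $$
Moreover, $K_k(H) \geq 0$ for all $k$, and $\frac14\omega_k \geq \frac{15}{1024}>\frac1{72}$ for $k \in I$. Multiplying \eqref{eq:heat} by $\omega_k$ and summing over $k$, we obtain
$$ \E[\Psi(\cD')] \geq \Psi(\cD)-\frac{M}{2N}+\frac{g_\cD(H)}{72}. $$
Some $\sigma \in \Sigma$ attains at least the expectation.
\end{proof}

\begin{theorem}\label{thm:constant}
Given a $\gamma$-universal family $\cH$, there is a deterministic $\frac14$-approximation for connectivity functions that uses $O(|\cH|\gamma^{-4})$ queries and $O(\gamma^{-2})$ rounds.
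\end{theorem}

\begin{proof}
Let $N=16\lceil 18/\gamma \rceil \geq 288/\gamma$. Let $\cD_0$ have one block equal to $V$ and all other blocks empty. For $t=0,\dots,N^2-1$:
\begin{enumerate}
\item choose $H_t \in \cH$ maximizing $g_{\cD_t}(H_t)$;
\item let $\cD_{t+1}$ be a partition of largest potential among $\cD_t^{H_t,\sigma}$, $\sigma \in \Sigma$.
\end{enumerate}
Finally, run the greedy algorithm on all $N$ rotations of every $\cD_t$, and return the best set found.

Suppose that this set has value less than $M/4$. By Lemma~\ref{lem:residual} and the universality of $\cH$, we have $g_{\cD_t}(H_t) \geq \gamma M/4$ for every $t<N^2$. By Lemma~\ref{lem:step},
$$ \Psi(\cD_{t+1})-\Psi(\cD_t) \geq \frac{\gamma M}{288}-\frac{M}{2N} \geq \frac{M}{2N}. $$
Hence $\Psi(\cD_{N^2}) \geq NM/2$, which contradicts $\Psi \leq NM/4$.

Step 1 takes $O(|\cH|N^2)$ queries in one round. By \eqref{eq:arc}, step 2 takes at most $4N^2$ queries in one round. The $O(N^3)$ greedy runs proceed in parallel and take $O(N^4)$ queries in $N$ rounds. The totals are $O(|\cH|N^4)$ queries and $O(N^2)$ rounds.
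\end{proof}

\subsection{From a constant factor to the optimal factor}
\label{sec:optimal}

We now use local search, in which a move flips a whole block. The constant-factor algorithm serves to find the blocks.

Fix $S \subseteq V$ and let $\Delta(C)=f(S \triangle C)-f(S)$. Let $\cP$ be a partition of $V$ in which every block is contained in $S$ or in $S^c$. Let $\cP \vee H$ be the partition obtained by splitting each block $D$ into $D \cap H$ and $D \setminus H$. Define
$$ G(\cP)=\sum_{D \in \cP} \Delta(D), \qquad h_\cP(H)=G(\cP \vee H)-G(\cP). $$
A block $D \subseteq S^c$ contributes $\kappa_{S,D}(H)$ to $h_\cP(H)$, and a block $D \subseteq S$ contributes $\kappa_{S \setminus D,D}(H)$. So $h_\cP$ is a connectivity function, and a query to it can be answered by $4|\cP|$ parallel queries to $f$.

\begin{lemma}\label{lem:local}
$\OPT(h_\cP) \geq 2M-4f(S)-G(\cP)$.
\end{lemma}

\begin{proof}
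Let $f(A)=M$. The function $\Delta$ vanishes at $\emptyset$, and it is submodular on the subsets of $S$ and on the subsets of $S^c$. Hence it is subadditive on disjoint sets lying on the same side. Grouping the blocks of $\cP \vee A$ into four classes, we get
\begin{align*}
G(\cP \vee A) &\geq \Delta(S \setminus A)+\Delta(S^c \setminus A)+\Delta(S \cap A)+\Delta(S^c \cap A) \\
&= f(S \cap A)+f(S \cup A^c)+f(S \setminus A)+f(S \cup A)-4f(S) \\
&= f(A \cap S)+f(A \setminus S)+f(A^c \cap S)+f(A^c \setminus S)-4f(S) \\
&\geq f(A)+f(A^c)-4f(S).
\end{align*}
The third line uses the symmetry of $f$, and the last uses submodularity and $f(\emptyset)=0$. Subtracting $G(\cP)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $\cA$ be a deterministic $\alpha$-approximation for connectivity functions on $V$ that uses $Q \geq 1$ queries and $R \geq 1$ rounds. Let $\epsilon \in (0,\frac12)$, and let $k \geq 1$ be an integer with $(1-\alpha)^k \leq \epsilon$. Then there is a deterministic $(\frac12-\epsilon)$-approximation for connectivity functions on $V$ that uses $O(4^kQ/\epsilon)$ queries and $O(k2^kR/\epsilon)$ rounds.
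\end{theorem}

\begin{proof}
Start with $S=\emptyset$ and repeat the following $\lceil 2^k/\epsilon \rceil$ times:
\begin{enumerate}
\item set $\cP_0=\{S,S^c\}$, and for $j=0,\dots,k-1$ let $\cP_{j+1}=\cP_j \vee H_j$, where $H_j$ is the output of $\cA$ on $h_{\cP_j}$;
\item choose $D \in \cP_k$ maximizing $\Delta(D)$, and replace $S$ by $S \triangle D$ if $\Delta(D)>0$.
\end{enumerate}
Return the final set $S$.

Consider one iteration, and let $e_j=2M-4f(S)-G(\cP_j)$. Since $G(\cP_0)=-2f(S)$, we have $e_0 \leq 2M$. By Lemma~\ref{lem:local},
$$ e_{j+1}=e_j-h_{\cP_j}(H_j) \leq e_j-\alpha\OPT(h_{\cP_j}) \leq (1-\alpha)e_j. $$
Thus $e_k \leq 2\epsilon M$. If $f(S)<(\frac12-\epsilon)M$, it follows that
$$ G(\cP_k)=2M-4f(S)-e_k \geq 2\epsilon M. $$
As $\cP_k$ has at most $2^{k+1}$ blocks, step 2 then increases $f(S)$ by at least $\epsilon 2^{-k}M$.

The value $f(S)$ never decreases. If it ended below $(\frac12-\epsilon)M$, this increase would occur in every iteration, and the final value would be at least $M$, a contradiction. Each iteration takes $O(2^kQ)$ queries and $O(kR)$ rounds.
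\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Apply Theorem~\ref{thm:optimal} to the algorithm of Theorem~\ref{thm:constant}, with $\alpha=\frac14$, error $\frac1{10}$ and $k=9$. This gives a $\frac25$-approximation for connectivity functions with $O(|\cH|\gamma^{-4})$ queries and $O(\gamma^{-2})$ rounds.

Apply Theorem~\ref{thm:optimal} again, with $\alpha=\frac25$ and $k=\lceil \log_{5/3}(1/\epsilon) \rceil$. Since $(5/3)^{3/2}>2$, we have $2^k \leq 2\epsilon^{-3/2}$. The number of queries is therefore multiplied by $O(\epsilon^{-4})$, and the number of rounds by $O(\epsilon^{-3})$. The reduction of Section~\ref{sec:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Over all its calls to Theorem~\ref{thm:constant}, the algorithm selects at most $t=O(\gamma^{-2}\epsilon^{-3})$ members of $\cH$. Its output is obtained from them by unions, intersections and complements. Let $\cF$ consist of all Boolean combinations of $t$ members of $\cH$. Then $\cF$ contains every possible output, and $|\cF| \leq 2^{2^t}m^t$.
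\end{proof}

\section{Query and round complexity}
\label{sec:complexity}

It remains to supply the weak families for Theorems~\ref{thm:main} and \ref{thm:tradeoff}. We rely on three known results.

\paragraph{The Lov\'asz extension.}
For a connectivity function $h$ and $u \in \R^V$, let
$$ \hat h(u)=\int_{-\infty}^{\infty} h(\{x: u_x>t\})\,dt. $$
This function is positively homogeneous and is unchanged when the same constant is added to all coordinates. It is convex \cite{Lovasz}, and hence subadditive.

\paragraph{Independent sampling.}
If $h$ is nonnegative submodular and $R$ contains each element independently with probability $p$, then $\E[h(R)] \geq p(1-p)\OPT(h)$; see \cite{FMV} or \cite[Lemma 2.1]{AUV}.

\paragraph{Gaussian comparison.}
We use the following inequality of Slepian type; see \cite{Muller} or \cite[Theorem 2.3]{AUV}.

\begin{theorem}\label{thm:gaussian}
Let $U,U' \in \R^V$ be centered Gaussian vectors whose coordinates have variance $1$, with $\Cov(U_x,U_y) \leq \Cov(U'_x,U'_y)$ for all $x \neq y$. For every nonnegative submodular $h$ and every $t \in \R$,
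$$ \E[h(\{x: U_x>t\})] \geq \E[h(\{x: U'_x>t\})]. $$
\end{theorem}

\subsection{A polylogarithmic number of queries}

The partition bound of \cite{CUV} loses a factor $O(\ell)$ for $\ell$ partitions that separate every pair of elements at least once. If every pair is separated by a constant fraction of the partitions, the Gaussian method of \cite{AUV} reduces the loss to $O(\sqrt\ell)$.

\begin{lemma}\label{lem:code}
Let $\cP_1,\dots,\cP_\ell$ be partitions of $V$ such that any two distinct elements lie in different blocks of at least $\ell/4$ of them. Let $f$ be a connectivity function, and let $\mu$ be the largest value of $f$ on a union of blocks of a single $\cP_j$. Then
$$ \OPT(f) \leq 512\sqrt{\ell}\,\mu. $$
\end{lemma}

\begin{proof}
We first replace $f$ by a Lipschitz function below it. Let $f(A)=M=\OPT(f)$, take $z$ as in \eqref{eq:base}, and set $w_x=|z_x|$. Since $z(V)=0$, we have $w(V)=2z(\{x: z_x>0\}) \leq 2M$. Define
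$$ h(S)=\min_{T \subseteq V}\big(f(T)+w(S \triangle T)\big). $$
The map $(S,T) \mapsto w(S \triangle T)$ is the cut function of a weighted matching between two copies of $V$. So the expression being minimized is submodular in the pair $(S,T)$, and its partial minimum $h$ is submodular. Clearly $h$ is symmetric, $0 \leq h \leq f$, and $h(S) \leq w(S)$. For every $T$,
$$ f(T)+w(A \triangle T) \geq z(T)+\big(z(A)-z(T)\big)=M. $$
Hence $h$ is a connectivity function with $\OPT(h)=M$. We bound $h(\{u>t\})$ by $w(\{u>t\})$ for $t>0$, and by $w(\{u \leq t\})$ for $t<0$. This gives
\begin{equation}\label{eq:lipschitz}
\hat h(u) \leq \sum_{x \in V} w_x|u_x|.
\end{equation}

Assign an independent standard Gaussian to every block of every partition. Let $\xi^j_x$ be the variable assigned to the block of $\cP_j$ containing $x$, and let $U=\ell^{-1/2}\sum_{j=1}^\ell \xi^j$. The coordinates of $U$ have variance $1$ and covariances at most $3/4$. We compare $U$ with $U'_x=\frac{\sqrt3}{2}Y+\frac12 Z_x$, where $Y$ and the $Z_x$ are independent standard Gaussians. Let $\Phi$ be the standard Gaussian distribution function. Integrating Theorem~\ref{thm:gaussian} over $t$, and then using the bound for independent sampling, we get
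\begin{equation}\label{eq:gaussian}
\E[\hat h(U)] \geq \E[\hat h(U')]=\frac12\,\E[\hat h(Z)] \geq \frac M2 \int_{-\infty}^{\infty} \Phi(t)(1-\Phi(t))\,dt=\frac{M}{2\sqrt\pi} \geq \frac M4.
\end{equation}

For an upper bound, let $\eta^j_x=\xi^j_x$ if $|\xi^j_x| \leq 32$, and $\eta^j_x=0$ otherwise. Write $U=\ell^{-1/2}\sum_j \eta^j+W$. Every level set of $\eta^j$ is a union of blocks of $\cP_j$, and it equals $\emptyset$ or $V$ when $|t|>32$. Since $h \leq f$, we get $\hat h(\eta^j) \leq 64\mu$.

For fixed $x$, the variables $\xi^j_x-\eta^j_x$ are independent and centered. Their second moments are at most $\E[(\xi^j_x)^4]/32^2=3/32^2$. Hence $\E|W_x| \leq \sqrt3/32<1/16$, and \eqref{eq:lipschitz} gives $\E[\hat h(W)] \leq M/8$. By subadditivity,
$$ \E[\hat h(U)] \leq 64\sqrt{\ell}\,\mu+\frac M8. $$
Together with \eqref{eq:gaussian}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
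Let $\ell=6\lceil \log n \rceil$. A Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^{5\ell/6}$ points, since the binary entropy of $1/4$ is less than $5/6$. So we can greedily choose $n$ words at pairwise distance at least $\ell/4$, in time $\poly(n)$. Identify $V$ with these words, and let $H_j=\{x \in V: x_j=1\}$.

By Lemma~\ref{lem:code}, applied to the partitions $\{H_j,H_j^c\}$, the family $\{H_1,\dots,H_\ell\}$ is $\gamma$-universal with $\gamma=1/(512\sqrt\ell)$. Theorem~\ref{thm:amplify} gives an algorithm with $O(\epsilon^{-4}\ell^3)$ queries and $O(\epsilon^{-3}\ell)$ rounds.
\end{proof}

\subsection{A trade-off between rounds and queries}

To use fewer rounds, we take a shorter code over a larger alphabet. We also need \cite[Theorem 1.1]{AUV}: for every $q \geq 2$ and $\delta \in (0,\frac14)$, there is a family of $q^{O(\delta^{-2}\log(1/\delta))}$ subsets of $[q]$ that contains a $(\frac14-\delta)$-approximate maximizer of every nonnegative submodular function on $[q]$.

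\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $1 \leq s \leq r$ be an integer, to be chosen below. By the bound on $r$, we have $n^{1/s} \geq \log n \geq \max\{2,s\}$. Choose a prime $q$ with $2n^{1/s} \leq q \leq 4n^{1/s}$, and identify $V$ with $n$ distinct polynomials of degree less than $s$ over $\F_q$. Fix $2s$ distinct points $p_1,\dots,p_{2s} \in \F_q$, and let $\cP_j$ partition $V$ according to the value at $p_j$. Two distinct polynomials agree at fewer than $s$ points, so Lemma~\ref{lem:code} applies with $\ell=2s$.

Let $\cF_q \subseteq 2^{\F_q}$ be the family of \cite{AUV} for $\delta=\frac18$, and let
$$ \cH=\big\{\{x \in V: x(p_j) \in L\}: 1 \leq j \leq 2s,\ L \in \cF_q\big\}. $$
For a connectivity function $f$, each map $L \mapsto f(\{x: x(p_j) \in L\})$ is nonnegative submodular. Hence $\cH$ contains a set of value at least $\mu/8$, with $\mu$ as in Lemma~\ref{lem:code}. So $\cH$ is $\Omega(1/\sqrt s)$-universal, and $|\cH| \leq 2s\,q^{O(1)}=n^{O(1/s)}$.

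Theorem~\ref{thm:amplify} now gives a $(\frac14-\epsilon)$-approximation with $n^{O_\epsilon(1/s)}$ queries and at most $C_\epsilon s$ rounds, for some $C_\epsilon \geq 1$. If $r \geq C_\epsilon$, we take $s=\lfloor r/C_\epsilon \rfloor$. If $r<C_\epsilon$, we query the family of \cite{AUV} on $[n]$ in a single round. Its size is $n^{O_\epsilon(1)}=n^{O_\epsilon(1/r)}$.
\end{proof}

\subsection{Lower bounds}

Both arguments follow the approach of \cite{PRW} for Max Cut. In the second, directed cuts take the place of undirected ones.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider a deterministic algorithm that asks at most $q$ queries.

For the first bound, answer every query by $0$. If $2^{q+1}<n$, then some two elements are separated neither by a query nor by the output. The cut function of the single edge between them is consistent with all answers. Its maximum is $1$, and it vanishes on the output.

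For the second bound, we may assume $q+2 \leq n$. Answer each query $S$ by $|S|\,|S^c|$. Consider the polytope of all $y \in [-1,1]^V$ such that $y(S)=0$ whenever $S$ is a query, the output, or $V$. It contains $0$ and is cut out of the cube by at most $q+2$ equations. So it has a vertex $y$ with at least $n-q-2$ coordinates in $\{-1,1\}$. Let
$$ f(S)=\big(|S|+y(S)\big)\big(|S^c|-y(S^c)\big). $$
This is the cut function of the directed graph with arc weights $(1+y_u)(1-y_v)$, so it is nonnegative submodular. It is consistent with all answers, and its value on the output is at most $n^2/4$.

For $A=\{x: y_x>0\}$ we have $y(A)=-y(A^c)=\|y\|_1/2$, and both $|A|$ and $|A^c|$ are at least $\|y\|_1/2$. Hence $f(A) \geq \|y\|_1^2 \geq (n-q-2)^2$. A $(\frac14+\epsilon)$-approximation therefore satisfies
$$ q+2 \geq n\big(1-(1+4\epsilon)^{-1/2}\big) \geq \epsilon n, $$
where the last inequality holds for $0 \leq \epsilon \leq \frac14$ by concavity.
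\end{proof}

\section{Conclusions}

For constant $c<1/4$, the deterministic query complexity lies between $\Omega(\log n)$ and $O(\log^3 n)$, and we do not know the right exponent. Our polylogarithmic algorithm is adaptive, and we have not shown that adaptivity is necessary. It remains open whether a universal family with a constant factor must have size $n^{\Omega(1)}$, and more generally whether the exponent $O(1/r)$ in Theorem~\ref{thm:tradeoff} is optimal. By Corollary~\ref{cor:families}, a polynomial lower bound for any one constant factor below $1/4$ would imply one for all of them.

\paragraph{AI use statement:}
The results and the text of this paper were produced by an AI system.

\end{document}
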